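# Commensurability and the sign problem in fermionic limit shapes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider free fermions in imaginary time, with hoppings of range up to $r$ and boundary states that have one particle every $n$ sites on a half-line. For $r=2$, Bocini and Stéphan found "crazy regions" of exponentially large density at $n=1$, and argued that these disappear for all $n\ge2$. We prove that they exist exactly when $n$ is odd, however weak the second-neighbor hopping. For general $r$ we give an explicit criterion under which the density has a limit shape, and we compute this shape. The criterion is also necessary for every monotone dispersion. For any fixed nonnegative hoppings that include nearest neighbors, and $n$ large, crazy regions are absent if and only if $r$ divides $n$.

## I. Introduction

Boundary conditions can shape the bulk of a two-dimensional lattice model. The standard example is the arctic circle of domino tilings [2], which separates frozen corners from a fluctuating interior. The same picture arises when a chain of free fermions with nearest-neighbor hopping evolves in imaginary time between two domain walls [3,4].

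With longer hoppings, fermions can overtake each other and the weights acquire signs. Bocini and Stéphan [1] studied the dispersion $\cos k+\alpha\cos2k$ with boundary states of density $1/n$ on a half-line. They obtained an exact propagator and found crazy regions for $n=1$. For $n\ge2$ they concluded that the density is well behaved in the scaling limit. This conclusion rests on numerical observations about the saddle points, and on discarding momenta outside a reduced Brillouin zone.

Related later work concerns the middle line of the slab for $n=1$, where the weights are positive [5,6], double domain walls [7], and two-band chains [8]. Periodic boundary data for positive models are treated in [9,10]. To our knowledge, the dilute signed problem has not been revisited.

In this paper we prove the prediction of [1] for even $n$, disprove it for every odd $n\ge3$, and extend the analysis to hoppings of any finite range. What controls the signs is a commensurability between the range and the particle spacing.

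## II. A fermion model with finite-range hoppings

### A. Setup

The Hamiltonian and its dispersion are

$$H=\frac12\sum_{x\in\mathbb Z}\sum_{p=1}^r a_p\big(c^\dagger_{x+p}c_x+c^\dagger_xc_{x+p}\big),\qquad \varepsilon(k)=\sum_{p=1}^r a_p\cos pk .$$

Throughout, $a_p\ge0$ and $a_1,a_r>0$. With $|\psi_n\rangle=\prod_{x\le0}c^\dagger_{nx}|0\rangle$, the density is

$$\rho_R(x,y)=\frac{\langle\psi_n|e^{(R-y)H}c_x^\dagger c_x\,e^{(R+y)H}|\psi_n\rangle}{\langle\psi_n|e^{2RH}|\psi_n\rangle},\qquad |y|<R .$$

As in [1], it is defined as a limit of finite open chains. We call $(X,Y)\in\mathbb R\times(-1,1)$ a **crazy point** if $|\rho_R(x,y)|\ge e^{cR}$, for some $c>0$, along a sequence with $R\to\infty$, $x/R\to X$ and $y/R\to Y$.

The envelope of the dispersion and its effective zone are

$$E(k)=\max_j\varepsilon(k+2\pi j/n),\qquad B=\{k\in\mathbb R/2\pi\mathbb Z:\ \varepsilon(k)=E(k)\}.$$

### B. Results

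We use three conditions.

**(C) Commensurability.** We have $r\le n$, and for all $s\ge0$ and all odd $l$,

$$\sum_p a_p\cosh(ps)\Big[\cos\frac{p\pi}{n}-\cos\frac{pl\pi}{n}\Big]\ge0. \tag{1}$$

**(F) Connected Fermi sea.** The function $\varepsilon$ decreases on $[0,\pi/n]$, and $\varepsilon\le\varepsilon_F:=\varepsilon(\pi/n)$ on $[\pi/n,\pi]$.

**(S) Split zone.** We have $B\ne[-\pi/n,\pi/n]$. Wherever the maximum defining $E$ is not unique, it is attained by exactly two branches, with different slopes.

Condition (F) holds for every $n$ if $\varepsilon$ decreases on $[0,\pi]$. For $r\le n$, set

$$\beta(s)=\sum_{p<n}p\,a_p\sin\frac{p\pi}{n}\cosh ps,\qquad P(w)=\frac{na_n}{2}w+\frac n\pi\int_0^\infty\frac{w\,\beta(s)}{w+e^{ns}}\,ds, \tag{2}$$

$$\Psi(w)=(1+Y)P(w)+(1-Y)P(1/w),\qquad X_a(Y)=\min_{w>0}\Psi(w).$$

**Theorem 1.** *Let $n\ge2$ and assume (C). Then there is no crazy point. For $X<X_a(Y)$, the equation $\Psi(w)=X$ has a unique solution $w_*$ in the upper half-plane. For $x=XR+O(1)$ and $y=YR+O(1)$,*

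$$\lim_{R\to\infty}\rho_R(x,y)=\begin{cases}\dfrac{\arg w_*}{n\pi},&X<X_a(Y),\\[2mm]0,&X\ge X_a(Y).\end{cases}$$

**Theorem 2.** *Crazy points exist in each of the following cases.*

*(a) Suppose $r\le n$, (F) holds and (C) fails. Then an open set adjacent to the boundaries $Y=\pm1$ is crazy.*

*(b) Suppose $r>n$, and either $n=1$ or (F) holds. Then every line with $|Y|$ close enough to $1$ contains a crazy point, with growth rate at least $c(1-|Y|)^{n/(n+r)}$.*

*(c) Suppose (S) holds. Then there is an open crazy set whose closure contains a half-line of $Y=0$.*

The case $n=r=1$ has positive weights. Hence, under (F) or for $n=1$, condition (C) is necessary and sufficient for the absence of crazy points.

**Corollary.**

1. *For $\varepsilon=\cos k+\alpha\cos2k$ with $\alpha>0$, crazy points exist if and only if $n$ is odd.*
2. *For the domain wall $n=1$, crazy points exist if and only if $r\ge2$.*
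3. *For any fixed $\varepsilon$ and all large $n$, crazy points exist if and only if $r$ does not divide $n$.*
4. *Fix a set of hopping ranges containing $1$. Crazy points are absent for all positive amplitudes if and only if every range divides $n$.*

### C. An exact formula

We use the complex variables $\zeta=s+i\theta$ and $w=e^{n\zeta}$. Set

$$\hat\varepsilon(\zeta)=\sum_pa_p\cosh p\zeta,\qquad \hat\varepsilon_j(\zeta)=\hat\varepsilon(\zeta+2\pi ij/n),\qquad g=\frac1n\sum_{j=0}^{n-1}e^{2R\hat\varepsilon_j},$$

so that $\hat\varepsilon(ik)=\varepsilon(k)$. We call the strip $|\theta|<\pi/n$ the *cell*.

The symbol $g$ is positive for $s=0$ and factorizes as $g(\zeta)=G(\zeta)G(-\zeta)$. Here $G$ is analytic and zero-free for $|w|\le1$, real for real $w$, and positive at $w=0$. Define

$$f_y(\zeta)=\frac{e^{(R+y)\hat\varepsilon(\zeta)}}{G(-\zeta)}=\frac{e^{(R+y)\hat\varepsilon(\zeta)}G(\zeta)}{g(\zeta)},\qquad A_x(y)=\int_{-i\pi}^{i\pi}\frac{d\zeta}{2\pi i}f_y(\zeta)e^{-x\zeta}.$$

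The formula of [1], rederived in Appendix A, can be written as

$$\rho_R(x,y)=\sum_{m\ge0}A_{x+nm}(y)A_{x+nm}(-y). \tag{3}$$

In particular, $\rho_R$ is even in $y$, and

$$\rho_R(x,y)-\rho_R(x+n,y)=A_x(y)A_x(-y). \tag{4}$$

Write $E(k)=\sum_{m\ge0}c_m\cos nmk$, and let $F(\zeta)=\sum_{m\ge0}c_me^{nm\zeta}$, which is continuous for $s\le0$. Appendix B shows that

$$G=n^{-1/2}e^{RF+\eta_R},\qquad 0\le\operatorname{Re}\eta_R\le\tfrac12\log n\quad(s\le0). \tag{5}$$

Moreover, $\eta_R\to0$ locally uniformly in $s<0$, and also near each point $ik$ at which a single branch attains $E(k)$.

The action governing $A_x(y)$ is therefore

$$S(\zeta)=\begin{cases}(1+Y)\hat\varepsilon(\zeta)-F(-\zeta)-X\zeta,&s\ge0,\\ F(\zeta)-(1-Y)\hat\varepsilon(\zeta)-X\zeta,&s\le0.\end{cases} \tag{6}$$

The two expressions continue each other across the interior of $iB$, where $F(\zeta)+F(-\zeta)=2\hat\varepsilon(\zeta)$. They satisfy

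$$S_{-Y}(-\zeta)=-S_Y(\zeta). \tag{7}$$

## III. The commensurate case

This section proves Theorem 1. The final contour deformation is the standard one for Schur processes [11], also used in [1]. The work lies in showing that suitable contours exist and avoid the zeros of $g$.

### A. The dominant branch

**Lemma 1.** *Under (C), $\operatorname{Re}\hat\varepsilon>\operatorname{Re}\hat\varepsilon_j$ throughout the cell, for $1\le j<n$.*

*Proof.* The difference is the harmonic function

$$D(s,\theta)=\sum_pa_p\cosh(ps)\,u_p(\theta),\qquad u_p(\theta)=\cos p\theta-\cos p(\theta+2\pi j/n).$$

By (1), $D\ge0$ on the edges $\theta=\pm\pi/n$. Also $D(0,0)>0$, since $a_1>0$.

Let $p$ be the largest index with $a_pu_p\not\equiv0$, so that $p<n$. Then $u_p(0)>0$, and letting $s\to\infty$ gives $u_p(\pm\pi/n)\ge0$. The negative intervals of the sinusoid $u_p$ have length $\pi/p>\pi/n$. Hence $u_p>0$ for $|\theta|<\pi/n$.

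For large $|s|$, it follows that $D>0$ except possibly near an edge where $u_p$ vanishes. That zero is simple, so $D$ increases inward from such an edge and is nonnegative there too. The maximum principle concludes the proof. ∎

Consequently $B=[-\pi/n,\pi/n]$. On compact subsets of the cell, $g=n^{-1}e^{2R\hat\varepsilon}(1+O(e^{-cR}))$.

### B. The saddle point equation

Whenever $r\le n$ and $E=\varepsilon$ on $[-\pi/n,\pi/n]$, direct integration gives, for $m\ge1$,

$$c_m=a_n\delta_{m1}+\frac{2n}{\pi}(-1)^{m+1}\sum_{p<n}\frac{p\,a_p\sin(p\pi/n)}{n^2m^2-p^2}.$$

Comparing with the Taylor series of (2), we obtain

$$F'(\zeta)=2P(w). \tag{8}$$

Thus $\hat\varepsilon'=P(w)-P(1/w)$ and $S'=\Psi(w)-X$ in the cell. The cell corresponds to the $w$-plane slit along $(-\infty,0]$.

From (2) and (6), the boundary behavior of $S'$ is as follows:

$$\operatorname{Im}S'(s+i\pi/n)=(Y+\operatorname{sgn}s)\,\beta(s),\qquad \operatorname{Re}S'\to-\infty\ \text{ as }\zeta\to\pm i\pi/n, \tag{9}$$

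$$S'\sim\tfrac12(1\pm Y)\,r a_r\,e^{\pm r\zeta}\quad\text{as }s\to\pm\infty. \tag{10}$$

Note that $\beta$ is bounded below by a positive constant.

**Lemma 2.** *For real $X$, the function $\Psi-X$ has exactly two zeros in the slit plane, counted with multiplicity.*

Root counts of this kind are familiar for lozenge tilings [12]. Here we use divided differences.

*Proof.* By (10), the number of positive zeros is even. The other zeros come in conjugate pairs. So if there were more than two, we could choose a conjugation-invariant quadruple $w_1,\dots,w_4$. The third divided difference of $(1+w)(\Psi(w)-X)$ at these points would vanish.

For $t>1$, each of the functions

$$\frac{(1+w)w}{w+t},\qquad\frac{1+w}{1+tw},\qquad\frac{1+w}{w}$$

is a polynomial of degree at most one plus a positive multiple of $1/(w+t')$, with $t'\ge0$. The divided difference annihilates polynomials of degree at most two, and it sends $1/(w+t')$ to $-1/\prod_i(w_i+t')<0$. Applying it under the integral in (2) gives a strictly negative result. This is a contradiction.

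By (9) and (10), the zeros stay in a compact subset of the slit plane when $X$ stays bounded. Their number is therefore independent of $X$. For $X>X_a$ there are two positive zeros. ∎

### C. The contours

Write $S=h+iI$. Steepest paths are level lines of $I$. We list the places where such a path can end in the half-strip $0<\theta<\pi/n$.

- **The real axis.** It is itself a level line, so a path can reach it only at a saddle.
- **The upper edge.** By (9), $\partial_sI=-\partial_\theta h$ has the sign of $s$. A given level thus occurs at most once with $s>0$ and at most once with $s<0$. The first point can receive only one path, which must be descending. The second can receive only one path, which must be ascending. No path ends at $i\pi/n$, which is a strict local minimum of $I$ by (9).
- **Infinity.** By (10), for large $|s|$ the function $I$ increases with $\theta$ when $r\theta\le\pi/4$. It tends to $+\infty$ on the rest of the half-strip. Indeed, for $r\theta\ge3\pi/4$ it exceeds its value on the edge, which diverges by (9). So at most one path goes to $s=+\infty$, and it is ascending. At most one goes to $s=-\infty$, and it is descending. Both require a level $I>0$.

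We now construct two loops $\gamma,\gamma'$ around $w=0$, symmetric under conjugation.

*Regime I: $X>X_a$.* The saddles $\zeta_1<\zeta_2$ are real, and $h(\zeta_1)>h(\zeta_2)$. Follow the descending path from $\zeta_2$ into the half-strip. It has $I=0$ and cannot reach $\zeta_1$, so it ends on the edge with $s>0$. Together with its mirror image it forms $\gamma$. Likewise, the ascending path from $\zeta_1$ ends on the edge with $s<0$ and gives $\gamma'$. The loop $\gamma$ surrounds $\gamma'$.

*Regime II: $X<X_a$.* There is one saddle $\zeta_*$ in the half-strip, and it is simple. Four paths leave it. Only four ends are available, so each end is used once.

The two descending paths join the edge, at some $s>0$, to $s=-\infty$. We cut this curve at a very negative $s$ and connect it vertically to its mirror image. This gives $\gamma$. The two ascending paths give $\gamma'$ in the same way, with a cut at large positive $s$. The loops cross only at $w_*$ and $\bar w_*$. The part of $\gamma$ inside $\gamma'$ runs from $\bar w_*$ to $w_*$ through the positive axis.

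*The arctic curve: $X=X_a$.* The construction of Regime I applies, with both paths leaving the double saddle, at angles $\pi/3$ and $2\pi/3$.

In all three cases, $h(w)<h(w')$ for $w\in\gamma$ and $w'\in\gamma'$, except at common points. There the loops meet at nonzero angles. The loop $\gamma$ meets the negative axis only in $|w|>1$, and $\gamma'$ meets it only in $|w|<1$.

### D. The density

Writing $\zeta^{(j)}=\zeta+2\pi ij/n$, define

$$U(w)=\frac1n\sum_jf_y(\zeta^{(j)})e^{-x\zeta^{(j)}},\qquad V(w)=\frac1n\sum_jf_{-y}(-\zeta^{(j)})e^{x\zeta^{(j)}}.$$

Summing the geometric series in (3) gives

$$\rho_R(x,y)=\oint\!\!\oint_{|w'|\le1<|w|}\frac{U(w)V(w')}{w'(w-w')}\frac{dw\,dw'}{(2\pi i)^2}.$$

The function $U$ is analytic for $|w|\ge1$, and $V$ is analytic for $0<|w|\le1$. By Lemma 1, for large $R$ both are also analytic on any given compact subset of the slit plane.

Lemma 1 also shows that the term $j=0$ is the largest in each sum. By (5) and (7),

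$$|U|\le Ce^{Rh}\ \text{ on }\gamma,\qquad |V|\le Ce^{-Rh}\ \text{ on }\gamma'. \tag{11}$$

Take $w$ on a large circle, move $w'$ to $\gamma'$, and then move $w$ to $\gamma$. By (11) and dominated convergence, the double integral over $\gamma\times\gamma'$ tends to zero.

In Regime II the deformation also produces the residue $\int_{\bar w_*}^{w_*}UV\,dw/(2\pi iw)$. Inside the cell,

$$UV=\frac1{n^2g}\sum_{j,l}e^{(R+y)\hat\varepsilon_j+(R-y)\hat\varepsilon_l+2\pi ix(l-j)/n}\longrightarrow\frac1n .$$

So the residue tends to $\arg w_*/(n\pi)$.

If we only assume $x/R\to X$ and $y/R\to Y$, the bounds (11) acquire a factor $e^{o(R)}$. Then $|\rho_R|\le e^{o(R)}$, and no point is crazy. This proves Theorem 1. ∎

As a check, take $n=2$ and $\varepsilon=\cos k+\alpha\cos2k$. Then (2) gives $X_a(0)=2P(1)=2/\pi+2\alpha$, in agreement with [1].

## IV. Crazy regions

### A. Preliminary estimates

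We repeatedly exhibit a contour on which the real part of the action is maximal at finitely many saddles, with nonzero second derivative along the contour. Such a contour can be adjusted under small changes of the parameters. Each saddle then contributes $CR^{-1/2}e^{RS}(1+o(1))$, with $C\neq0$. The next lemma excludes cancellations in (4).

**Lemma 3.** *Let $y=YR$. Suppose $A_x(y)$ is dominated by one conjugate pair of saddles with $\operatorname{Im}\zeta\notin\frac\pi2\mathbb Z$. Suppose $A_x(-y)$ is dominated by one conjugate pair, or by one saddle with $e^\zeta$ real. If the two exponential rates add up to $\kappa>0$, then $(X,Y)$ is crazy, with rate at least $\kappa$.*

*Proof.* Consider four consecutive sites $x=XR+O(1)$. Up to its amplitude, each factor is a cosine of $x$ plus $o(1)$. The second cosine cannot be small at two adjacent sites. It is therefore bounded away from zero at two sites whose distance is $1$ or $2$. The first cosine cannot be small at both of these. At one site the product is thus at least $cR^{-1}e^{\kappa R}$, and (4) applies. ∎

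We also need two consequences of (F), which implies $B\supset[-\pi/n,\pi/n]$ and $\min E=\varepsilon_F$.

First, for each $s\le0$,

$$\operatorname{Re}F(s+i\theta)\ \text{ is strictly decreasing in }\theta\in[0,\pi/n],\qquad\text{and }c_1>0. \tag{12}$$

Indeed, $\partial_\theta\operatorname{Re}F$ is bounded and harmonic in the half-strip $s<0$, $0<\theta<\pi/n$. It vanishes for $\theta=0$ and $\theta=\pi/n$, and equals $\varepsilon'\le0$ at $s=0$. Also $c_1=-\frac2\pi\int_0^{\pi/n}\varepsilon'(k)\sin nk\,dk$.

Second, let $f_y^0=n\,e^{(y-R)\hat\varepsilon}G$ in the cell, and let $f_y^0=0$ outside it. Uniformly for $s=0$ and $|\theta|\le\pi$,

$$f_y=f^0_y+O(e^{y\varepsilon_F}). \tag{13}$$

In the cell, all other branches are at most $\varepsilon_F$, so the difference is $O(e^{y\varepsilon+2R(\varepsilon_F-\varepsilon)})=O(e^{y\varepsilon_F})$. Outside the cell, $|f_y|\le\sqrt n\,e^{(R+y)\varepsilon-RE}\le\sqrt n\,e^{y\varepsilon_F}$.

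The point of (13) is that $e^{(y-R)\hat\varepsilon}G$ has no poles for $s<0$.

### B. Along the boundary: proof of Theorem 2(a)

Here $n\ge3$, since (1) is trivial for $n\le2$. Let $\theta_l=l\pi/n$, with $l$ odd. Choose $\sigma>0$ such that

$$\Delta(\sigma)=\max_l\operatorname{Re}\hat\varepsilon(\sigma+i\theta_l)-\operatorname{Re}\hat\varepsilon(\sigma+i\pi/n)>0 .$$

Such $\sigma$ form a nonempty open set. Since $a_1>0$, after removing a discrete set we may assume that the maximizing angle is unique up to sign. Put

$$X=2P(-e^{-n\sigma}),\qquad Y=1-\delta .$$

By (2), $P'>0$ on $(-1,0)$, and $\sigma\mapsto X$ is a bijection from $(0,\infty)$ onto $(-\infty,0)$.

For $s\le0$, the action is $S=S_0-\delta\hat\varepsilon$, with $S_0=F-X\zeta$. By (8), $S_0$ has nondegenerate saddles at the points $-\sigma+i\theta_l$. They all have the same height $h_0$.

*The factor $A_x(-y)$.* After the substitution $\zeta\to-\zeta$, this is the integral of $\sqrt n\,e^{-RS-\eta_R}$ over a full period, which we place on the line $s=-\sigma$. By (12), $-\operatorname{Re}S_0$ is maximal on this line exactly at the $n$ saddles. For small $\delta$ the rate is therefore

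$$-h_0+\delta\max_l\operatorname{Re}\hat\varepsilon(\sigma+i\theta_l)+O(\delta^2).$$

It is attained by a single conjugate pair, or by a single saddle with $e^\zeta$ real.

*The factor $A_x(y)$.* By (13), this is the integral of $\sqrt n\,e^{RS+\eta_R}$ from $-i\pi/n$ to $i\pi/n$, up to $O(e^{y\varepsilon_F})$. Deform the path onto the two edges, from $s=0$ to $s=-L$, joined by a vertical segment.

On an edge, $\partial_s\operatorname{Re}S_0=2P(-e^{ns})-X$. So $\operatorname{Re}S_0$ has its unique maximum $h_0$ at $s=-\sigma$, and $h_0$ exceeds the value $\varepsilon_F$ at $s=0$. Since $X<0$, the vertical segment lies below $h_0$ when $L$ is large. For small $\delta$, the error in (13) is negligible, and the rate is

$$h_0-\delta\operatorname{Re}\hat\varepsilon(\sigma+i\pi/n)+O(\delta^2).$$

It is attained by one conjugate pair with $\operatorname{Im}\zeta$ close to $\pm\pi/n$.

Lemma 3 now applies, with

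$$\kappa=\delta\,\Delta(\sigma)+O(\delta^2)>0. \tag{14}$$

The estimates are locally uniform in $\sigma$, so we obtain an open crazy set. ∎

### C. Hoppings longer than the spacing: proof of Theorem 2(b)

Let $d=r/n>1$ and $y=(1-\delta)R$. We study the Fourier transform of (4),

$$\mathcal D(q)=\sum_xA_x(y)A_x(-y)e^{iqx}=\int_{-i\pi}^{i\pi}\frac{d\zeta}{2\pi i}f_y(\zeta)f_{-y}(iq-\zeta),\qquad 0<q<\frac{2\pi}n.$$

Under (F), the second factor is $O(e^{-y\varepsilon_F})$. Hence (13) gives

$$\mathcal D(q)=n\int_{-i\pi/n}^{i\pi/n}\frac{d\zeta}{2\pi i}\,e^{R\Theta(\zeta)+\eta_R(\zeta)-\eta_R(\zeta-iq)}+O(1),$$

$$\Theta(\zeta)=F(\zeta)-F(\zeta-iq)+\delta\,[\hat\varepsilon(\zeta-iq)-\hat\varepsilon(\zeta)].$$

For $n=1$ this formula is exact without (F). In that case $c_1=a_1>0$ and the contour is closed.

*Choice of $q$.* As $s\to-\infty$, the leading terms of $\Theta$ are $u+\delta t\,u^{-d}$, where

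$$u=be^{n\zeta},\qquad b=2c_1\sin\frac{nq}2\,e^{i(\pi-nq)/2},\qquad t=a_r|b|^d\sin\frac{rq}2\,e^{i\pi(1+d)/2}.$$

Note that $|\arg b|<\pi/2$. The number $t$ changes sign at $q=2\pi/r$, which is less than $2\pi/n$. We fix $q$ near this value so that $t\ne0$ and $|\arg t|\le\pi/2$.

Set $\lambda=(d\delta|t|)^{1/(1+d)}$, $\phi=\arg t/(1+d)$ and $u=\lambda e^{i\phi}\xi$. As $\delta\to0$,

$$\Theta/\lambda\longrightarrow e^{i\phi}\big(\xi+\xi^{-d}/d\big) \tag{15}$$

locally uniformly in $\log\xi$. This is the phase of Wright's generalized Bessel function [13].

*The model contour.* Take the arc $\xi=e^{i\vartheta}$, $|\phi+\vartheta|\le\pi$, and continue it outward along $\arg u=\pm\pi$. On these two rays the real part of (15) is negative. On the arc it equals

$$m(\vartheta)=\cos(\phi+\vartheta)+d^{-1}\cos(\phi-d\vartheta).$$

The critical points of $m$ are of two types.

- If $(1+d)\vartheta\in2\pi\mathbb Z$, then $m=(1+1/d)\cos(\phi+\vartheta)$. This is less than $m(0)$ unless $\vartheta=0$, because $|\phi|\le\pi/(2+2d)$.
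- If $\cos(\phi-d\vartheta)=-\cos(\phi+\vartheta)$, then $m\le1-1/d$. This is less than $m(0)$, because $1-\cos\phi\le\phi^2/2<2/(1+d)$.

So the saddle $\xi=1$ is the unique maximum. It satisfies $m(0)=(1+1/d)\cos\phi>0$ and $m''(0)<0$.

*Connection to the endpoints.* For $n=1$ the arc is already closed. For $n\ge2$, (12) gives

$$\operatorname{Re}\Theta\le-ce^{ns}+C\delta e^{-rs}\qquad(\theta=\pm\pi/n,\ s\le0).$$

Thus $\operatorname{Re}\Theta\le0$ along the edges as long as $|\xi|\ge K$, for a large constant $K$. The edges correspond to $\arg u=\pm\pi+\arg b$. We join them to the model contour by arcs of $|\xi|=K$. On these arcs the real part of (15) is negative, since $|\arg b|<\pi/2$.

For each small $\delta$ we conclude that

$$|\mathcal D(q)|=e^{\kappa R+o(R)},\qquad \kappa\sim m(0)\lambda\ \propto\ \delta^{n/(n+r)} .$$

*Localization in $x$.* Shifting the contour to $s=1$ gives $|A_x(\pm y)|\le e^{CR-x}$. For $n=1$, a shift to $s=-1$ controls negative $x$ in the same way.

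For $n\ge2$ and $x<0$, use (13). By Parseval's identity, the error term contributes $O(e^{\pm y\varepsilon_F})$ in $\ell^2$ norm. Deform the main term along the edges to a small depth $s=-s_0$. Given $\nu>0$, continuity of $F$ allows us to choose $s_0$ so that the main term is at most

$$C|x|^{-1}e^{\pm y\varepsilon_F+\nu R}+e^{CR-s_0|x|}.$$

By the Cauchy–Schwarz inequality, the sites $|x|>MR$ contribute $O(e^{2\nu R})$ to $\mathcal D(q)$ when $M$ is large. Take $\nu<\kappa/4$. Then some site $|x|\le MR$ has $|A_x(y)A_x(-y)|\ge e^{\kappa R-o(R)}$. By (4), a subsequence yields a crazy point on the line $Y=1-\delta$. ∎

### D. Near the probabilistic line: proof of Theorem 2(c)

Under (S), the zone $B$ is a symmetric union of at least two arcs. Let $v(k)=\operatorname{Re}F'(ik)$. At each endpoint $k_0$ of $B$, the slope of $E$ jumps upward. Therefore, with some $c>0$,

$$F'(\zeta)=c\log(ik_0-\zeta)+O(1),\qquad v'(k)\sim\frac{c}{k-k_0}.$$

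For $X$ below some $X_1$, the equation $v(k)=X$ thus has exactly one solution in $B$ near each endpoint, and no others. These solutions are simple. Call them $\pm k_1,\dots,\pm k_N$, with $0<k_j<\pi$ and $N\ge2$.

*The contour.* At $Y=0$ and $s=0$ we have $\operatorname{Re}S=\varepsilon-E\le0$. On $B$ we have $\partial_s\operatorname{Re}S=v-X$.

Displace the contour slightly to the right near the endpoints of $B$, where $\partial_s\operatorname{Re}S\to-\infty$, and also outside $B$. On the rest of $B$, displace it by a small positive multiple of $X-v$. Then $\operatorname{Re}S<0$ on the contour, except at the nondegenerate saddles $\pm ik_j$.

These saddles continue analytically to points $\zeta_j(X,Y)$ and their conjugates, in a connected neighborhood of the half-line $X<X_1$, $Y=0$. Let $h_j=\operatorname{Re}S(\zeta_j)$. By (7), the rates of $A_x(y)$ and $A_x(-y)$ are $\max_jh_j$ and $-\min_jh_j$, provided the $h_j$ are distinct.

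*The heights are distinct.* Put $\varphi_j(X)=\varepsilon(k_j(X))$ and $\chi_j(X)=\varepsilon'(k_j(X))$. In the variable $u=v(k)$, the saddle point equation reads $u=X+iY\chi_j(u)$, and $\partial_YS=\varphi_j(u)$. Lagrange inversion gives

$$h_j=Y\varphi_j-\frac{Y^3}6\big(\varphi_j'\chi_j^2\big)'+O(Y^5).$$

Suppose $h_i\equiv h_j$ for some $i\ne j$. Then $\varphi_i=\varphi_j=\varphi$, and $\varphi'(\chi_i^2-\chi_j^2)$ is constant. This constant is zero, because $\varphi'=\varepsilon'/v'\to0$ as $X\to-\infty$.

Since $\varphi'=\chi_ik_i'=\chi_jk_j'$ does not vanish identically, we get $k_j=\pm k_i+c$. Hence $\varepsilon(\pm k+c)=\varepsilon(k)$ for all $k$. As $a_1>0$, this forces $c\in2\pi\mathbb Z$. That contradicts $k_i\ne k_j$ in $(0,\pi)$.

By analyticity, on a dense open subset of the neighborhood the $h_j$ are distinct and $\operatorname{Im}\zeta_j\notin\frac\pi2\mathbb Z$. There Lemma 3 applies, with $\kappa=\max_jh_j-\min_jh_j>0$. ∎

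## V. Particular dispersions

We now prove the Corollary. Item 2 is Theorem 2(b), together with positivity for $r=1$. For the other items we use two facts.

If $p$ divides $n$, the $p$-th bracket in (1) is nonnegative. So (C) holds when every range divides $n$.

If $r<n$ does not divide $n$, some odd multiple of $\pi/n$ lies at distance less than $\pi/n$ from $2\pi/r$. For this multiple the $r$-th bracket is negative, so (1) fails for large $s$.

### A. Next-nearest neighbor hoppings

For even $n$, Theorem 1 applies. For $n=1$, Theorem 2(b) applies. Let $n\ge3$ be odd, and set

$$\alpha_n=\frac1{2(1-\cos(\pi/n))}.$$

The dispersion is strictly convex as a function of $\cos k$, and $\varepsilon(\pi)\le\varepsilon(\pi/n)$ exactly when $\alpha\le\alpha_n$.

If $\alpha\le\alpha_n$, then (F) holds and Theorem 2(a) applies. The rate (14) becomes explicit:

$$\kappa=\delta\Big(1+\cos\frac\pi n\Big)\Big(\frac\alpha{\alpha_n}\cosh2\sigma-\cosh\sigma\Big)+O(\delta^2).$$

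For every $\alpha>0$ the leading term is positive when $\sigma$ is large. So the crazy set borders a segment of the boundary immediately to the west of the wall.

If $\alpha>\alpha_n$, consider $0\le k\le\pi/n$. By convexity, only the branches at $k$ and at $\pi+k-\pi/n$ compete for the maximum. Their difference is

$$\big[\cos k+\cos(\pi/n-k)\big]\,\big[1+2\alpha\big(\cos k-\cos(\pi/n-k)\big)\big].$$

It has a single, simple zero, which lies in $(0,\pi/n)$. Hence (S) holds, and Theorem 2(c) completes item 1.

### B. Low density

For large $n$, condition (F) holds because $\varepsilon$ has a unique, nondegenerate global maximum at $0$. If $r$ does not divide $n$, Theorem 2(a) applies.

Suppose $r$ divides $n$. Let $\theta=l\pi/n\in[-\pi,\pi]$, and let $d_p$ be the $p$-th bracket in (1). We always have $d_p\ge-C/n^2$. Also, either $d_r=0$ or $d_r\ge c/n^2$. There are three cases.

- If $|\theta|\le\pi/r$, then all $d_p\ge0$.
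- If $d_r=0$, then $p\theta\equiv\pm p\pi/n$ modulo $2\pi/r$. For $n\ge r^2$, the distance from $p\theta$ to $2\pi\mathbb Z$ is then at least $p\pi/n$. Again all $d_p\ge0$.
- Otherwise $d_1\ge c$, and the sum in (1) is at least $c'+n^{-2}\big[c'\cosh rs-C'\cosh(r-1)s\big]$. This is positive for all $s$ when $n$ is large.

So (C) holds, which proves item 3.

### C. Arbitrary amplitudes

Sufficiency in item 4 follows from (C). For necessity, suppose some range $p$ does not divide $n$. Take $a_1=1$ and $\sum_{m\ge2}m^2a_m<1$, so that $\varepsilon$ decreases on $[0,\pi]$.

If $r>n$, Theorem 2(b) applies. Otherwise, (1) fails strictly at some $s$ for the dispersion $\cos k+a_p\cos pk$. It still fails when the remaining amplitudes are small enough, and Theorem 2(a) applies. ∎

## VI. Discussion

Lowering the density does not by itself remove the sign problem. The argument of [1] misses this because a branch that is negligible for real momenta can dominate at the complex momenta relevant near the boundary. For the same reason, $\cos k+a_4\cos4k$ with small $a_4>0$ has crazy regions for $n=5,6,7$, although its density is below $1/4$.

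The divisibility condition has a simple heuristic reading. Close to the wall, particles move fast and mostly use their longest jump. If $r$ divides $n$, they all start on the same sublattice modulo $r$ and cannot overtake each other with such jumps. Otherwise they can.

Item 2 of the Corollary is a scaling-limit counterpart of the Edrei–Thoma theorem [14] invoked in [1]. Among the dispersions considered here, only nearest-neighbor hopping avoids an exponentially large density for the domain wall.

Some questions remain open. We have not proved that (C) is necessary when $n\ge2$ and neither (F) nor (S) holds. This gap does not affect the Corollary. We have also not treated negative amplitudes, or determined the full boundary of the crazy regions.

## Appendix A: The exact density

Let $\mathsf h$ be the one-particle Hamiltonian, and let $J$ be the inclusion of the occupied sites $\{na:a\le0\}$. On a finite chain, Wick's theorem gives [1]

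$$\rho_R(x,y)=\langle x|e^{(R+y)\mathsf h}J\,(J^*e^{2R\mathsf h}J)^{-1}J^*e^{(R-y)\mathsf h}|x\rangle .$$

The operators $J^*e^{2R\mathsf h}J$ are bounded above and below, uniformly in the chain length. All factors therefore converge strongly, and the formula holds on $\mathbb Z$.

It states that $\rho_R=\langle x|e^{y\mathsf h}\Pi e^{-y\mathsf h}|x\rangle$, where $\Pi$ is the orthogonal projection onto the range of $e^{R\mathsf h}J$.

In Fourier space, consider the functions $e^{-nm\zeta}f_0(\zeta)$ for $m\ge0$. They span this range, because multiplication by $1/G(-\zeta)$ is invertible on the span of $\{w^{-m}\}_{m\ge0}$. They are orthonormal, because the average of $|f_0|^2=e^{2R\varepsilon}/g$ over shifts by $2\pi/n$ equals $1$. Expanding $\Pi$ in this basis gives (3).

## Appendix B: The Wiener–Hopf factor

On the imaginary axis, $\operatorname{Re}\eta_R=\frac12\log(ng\,e^{-2RE})$, which lies in $[0,\frac12\log n]$. The maximum principle gives (5).

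Since $a_1>0$, the branches are distinct analytic functions and coincide at only finitely many real momenta. So $\operatorname{Re}\eta_R\to0$ almost everywhere on the axis. The Schwarz integral formula then gives $\eta_R\to0$ locally uniformly for $s<0$.

Near a point $ik$ where only the branch $j$ attains the maximum,

$$\eta_R(\zeta)+\eta_R(-\zeta)=\log\big(ng\,e^{-2R\hat\varepsilon_j}\big)=O(e^{-cR}).$$

This identity continues $\eta_R$ across the axis, with bounded real part. Vitali's theorem extends the convergence to a neighborhood of $ik$.

## References

[1] S. Bocini and J.-M. Stéphan, *Non-probabilistic fermionic limit shapes*, J. Stat. Mech. (2021) 013204, arXiv:2007.06621.

[2] W. Jockusch, J. Propp and P. Shor, *Random domino tilings and the arctic circle theorem*, arXiv:math/9801068.

[3] M. Prähofer and H. Spohn, *Scale invariance of the PNG droplet and the Airy process*, J. Stat. Phys. 108 (2002) 1071.

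[4] N. Allegra, J. Dubail, J.-M. Stéphan and J. Viti, *Inhomogeneous field theory inside the arctic circle*, arXiv:1512.02872.

[5] D. Betea, J. Bouttier and H. Walsh, *Multicritical Schur measures and higher-order analogues of the Tracy–Widom distribution*, arXiv:2307.05303.

[6] H. Walsh, *Interface fluctuations associated with split Fermi seas*, arXiv:2311.02056.

[7] A. Maroncelli and J.-M. Stéphan, *Higher-order tacnodes in a free fermionic model*, arXiv:2503.15344.

[8] C. Jordan, D. M. Gangardt and A. G. Abanov, *Arctic curves and a gapped gas phase in a two-band free-fermion chain*, arXiv:2609.21004.

[9] C. Boutillier, S. Mkrtchyan, N. Reshetikhin and P. Tingley, *Random skew plane partitions with a piecewise periodic back wall*, arXiv:0912.3968.

[10] J. Breuer and M. Duits, *Nonintersecting paths with a staircase initial condition*, arXiv:1105.0388.

[11] A. Okounkov and N. Reshetikhin, *Correlation function of Schur process with application to local geometry of a random 3-dimensional Young diagram*, J. Amer. Math. Soc. 16 (2003) 581.

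[12] E. Duse and A. Metcalfe, *Asymptotic geometry of discrete interlaced patterns: Part I*, arXiv:1412.6653.

[13] E. M. Wright, *The asymptotic expansion of the generalized Bessel function*, Proc. London Math. Soc. 38 (1935) 257.

[14] A. Edrei, Trans. Amer. Math. Soc. 74 (1953) 367; E. Thoma, Math. Z. 85 (1964) 40.
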